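\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of the Schubart or Broucke--H\'enon alternative in the planar three-body problem with equal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuang, Ouyang, Xie and Yan proved that a path of least action joining an ordered collinear configuration of three equal masses to an isosceles configuration is a quarter of the Schubart orbit or a quarter of the Broucke--H\'enon orbit. We give an elementary proof. Every admissible path with a collision is straightened into a collinear path whose action is no larger, and the comparison needs only the triangle inequality. Marchal's theorem, blow-up, collision asymptotics and numerical estimates are not used.
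\end{abstract}

{\bf AMS classification number:} 70F07, 70F16, 37N05, 70H30

\section{Introduction}

Schubart \cite{Sch} found numerically a collinear periodic motion of three bodies in which the middle body collides alternately with the two outer ones. Existence proofs were given in \cite{Moe, Shi, Ven}. Broucke \cite{Br} and H\'enon \cite{He} computed related planar orbits, among them a symmetric collision-free one that now carries their names. After the variational construction of the figure-eight by Chenciner and Montgomery \cite{CM}, Venturelli asked whether the Broucke--H\'enon orbit could also be obtained by minimizing the action. The obstacle is that the Schubart orbit lies in the closure of the relevant class of loops. Kuang, Ouyang, Xie and Yan \cite{KOXY} set up a free boundary problem containing both orbits and showed that no third possibility occurs. The purpose of this paper is to prove their theorem by a direct comparison.

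Let three unit masses have positions $q_i=(x_i,y_i)\in\R^2$. Write $q=(q_1,q_2,q_3)$, $|q|^2=\sum_i|q_i|^2$, $r_{ij}=|q_i-q_j|$ and $\chi=\{q \mid q_1+q_2+q_3=0\}$. The action of $q\in H^1([0,1],\chi)$ is
\[
\A(q)=\int_0^1(K+U)\,dt,\qquad K=\frac12|\dot q|^2,\qquad U=\frac1{r_{12}}+\frac1{r_{13}}+\frac1{r_{23}},
\]
and Newton's equations are
\begin{equation}\label{newton}
\ddot q=\nabla U(q).
\end{equation}
The boundary sets of \cite{KOXY} are
\begin{align*}
Q_S&=\{q\in\chi \mid y_1=y_2=y_3=0,\ \ x_1\le x_2\le x_3\},\\
Q_E&=\{q\in\chi \mid x_1=0,\ \ y_2=y_3\}.
\end{align*}
Thus $Q_E$ consists of the isosceles configurations with apex $q_1$ that are symmetric about the $y$-axis. The action is to be minimized on
\[
\Gamma=\{q\in H^1([0,1],\chi) \mid q(0)\in Q_S,\ q(1)\in Q_E\}.
\]
Let $\Gamma_0\subset\Gamma$ be the set of paths that stay on the $x$-axis with $x_2\le x_1\le x_3$. Each of them starts at a collision of bodies 1 and 2 and ends with body 1 at the origin. We shall see that $\A$ has a unique minimizer $q^*$ on $\Gamma_0$. This is the variational description of a quarter of the Schubart orbit (compare \cite{Ven}).

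With $R_x(x,y)=(x,-y)$ and $R_y(x,y)=(-x,y)$, define
\[
\rho_0q=(R_xq_1,\,R_xq_2,\,R_xq_3),\qquad \rho_1q=(R_yq_1,\,R_yq_3,\,R_yq_2).
\]
Both orbits have the $D_2$ symmetry
\begin{equation}\label{sym}
q(-t)=\rho_0q(t),\qquad q(2-t)=\rho_1q(t)\qquad(t\in\R).
\end{equation}

\begin{theorem}[{\cite[Theorem 1.2]{KOXY}}]\label{main}
The action attains its minimum on $\Gamma$, and every minimizer $\mathcal P$ satisfies one of the following.
\begin{itemize}
\item[(a)] $\mathcal P=q^*$. Its only collision is between bodies 1 and 2 at $t=0$, and it extends to the Schubart orbit of period $4$.
\item[(b)] $\mathcal P$ has no collision, and it extends to the Broucke--H\'enon orbit, a collision-free solution of \eqref{newton} with period $4$ and symmetry \eqref{sym}.
\end{itemize}
\end{theorem}

The name in (b) has the same meaning as in \cite[Section 6]{KOXY}: it denotes the symmetric periodic solution generated by a collision-free minimizer. Its agreement with the computed orbit of \cite{Br, He} is a numerical observation, there as here. All the difficulty of Theorem \ref{main} lies in the collisions, and we settle it by the following statement about arbitrary paths.

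\begin{theorem}\label{collision}
If $q\in\Gamma$ has a collision at some time in $[0,1]$, then $\A(q)\ge\A(q^*)$. Equality holds only for $q=q^*$.
\end{theorem}

The proof in \cite{KOXY} treats the collisions one type at a time. Interior collisions are removed by the theorem of Marchal and Chenciner \cite{Ma, Ch}, and total collisions by Gordon's bound \cite{Go} and a numerical test path. Binary collisions at the ends require blow-up, local deformations and a theorem of Long and Zhang \cite{LZ}. The last remaining collision is analyzed with asymptotic results of Yu \cite{Yu1} and a reflection argument in Jacobi coordinates. Kuang and Yan \cite{KY} developed the reflection argument further for two equal masses, again starting from Marchal's theorem.

Our proof uses none of these results. Suppose that bodies 1 and 2 collide at $t=0$. Lay the sides $q_1q_2$ and $q_1q_3$ of the triangle along a line, on opposite sides of body 1. Let the first grow from zero with speed $|\dot q_1-\dot q_2|$, and let the second shrink with speed $|\dot q_1-\dot q_3|$, so that their lengths agree at $t=1$. No mutual distance has decreased, and the kinetic energy has not increased. Small changes to this construction handle every other collision.

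The idea of lowering the action by making a coordinate monotone while keeping its speed comes from Yu's work on choreographies \cite{Yu2, Yu3}; in \cite[Lemma 4.1]{Yu3}, minimizers are shown to be monotone and planar by a comparison of this kind. What we add is its application to the two sides of the triangle, together with a reversal of time that moves the collision to $t=0$. The existence and extension arguments are standard, and the latter follows \cite[Section 6]{KOXY}.

\begin{remark}
Neither theorem decides which alternative occurs. The numerical values in \cite{KOXY} are $3.43$ for the Schubart orbit and $3.46$ for the Broucke--H\'enon orbit. However, the action of a quarter of either orbit is $-3$ times its energy, and the Schubart positions and velocities printed there then give about $3.47$. That comparison therefore deserves to be recomputed. Nothing below depends on these numbers.
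\end{remark}

Section \ref{sec:coer} proves that the minimizers exist. Section \ref{sec:test} constructs the collinear test paths, and Section \ref{sec:coll} uses them to prove Theorem \ref{collision}. Section \ref{sec:ext} extends the minimizers to periodic orbits and finishes the proof of Theorem \ref{main}.

\section{Coercivity and the collinear minimizer}\label{sec:coer}

Since the center of mass is fixed, $K=\frac16\sum_{i<j}|\dot q_i-\dot q_j|^2$. Hence, if $\{j,k\}=\{2,3\}$, $Z=q_1-q_j$ and $W=q_k-q_1$, then
\begin{equation}\label{KU}
K=\frac13\left(|\dot Z|^2+\dot Z\cdot\dot W+|\dot W|^2\right),\qquad
U=\frac1{|Z|}+\frac1{|W|}+\frac1{|Z+W|}.
\end{equation}
A path in $\Gamma_0$ is determined by the two gaps $u=x_1-x_2$ and $v=x_3-x_1$. These are arbitrary functions in $H^1([0,1],\R)$ subject to
\begin{equation}\label{uv}
u\ge0,\qquad v\ge0,\qquad u(0)=0,\qquad u(1)=v(1),
\end{equation}
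and the action of the path is
\begin{equation}\label{Auv}
\int_0^1\left[\frac13(\dot u^2+\dot u\dot v+\dot v^2)+\frac1u+\frac1v+\frac1{u+v}\right]dt.
\end{equation}

\begin{lemma}\label{exist}
The action attains a finite minimum on $\Gamma$ and on $\Gamma_0$. The minimizer $q^*$ on $\Gamma_0$ is unique.
\end{lemma}

\begin{proof}
The choice $u=t^{2/3}$, $v=1$ has finite action, so both infima are finite. On $Q_S$ we have $x_1\le x_2\le x_3=-x_1-x_2\le-2x_1$, and so $|q|\le3|x_1|$. For $q\in\Gamma$, the condition $x_1(1)=0$ now gives
\[
|q(0)|\le3|x_1(0)|\le3\|\dot q\|_{L^2}\le3\sqrt{2\A(q)}.
\]
A minimizing sequence in either class is thus bounded in $H^1$, and a subsequence converges weakly and uniformly. The limit lies in the same class. It is a minimizer by weak lower semicontinuity of $\int K$ and Fatou's lemma for $\int U$.

The conditions \eqref{uv} define a convex set, and $u,v>0$ almost everywhere when the action is finite. In \eqref{Auv} the kinetic term is convex and the potential is strictly convex for $u,v>0$. Uniqueness follows.
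\end{proof}

\section{Collinear test paths}\label{sec:test}

Fix $t_0\in[0,1]$, which will be the time of a collision. Let $\sigma$ be the measure-preserving involution of $[0,1]$ given by
\[
\sigma(t)=t_0-t\quad(t\le t_0),\qquad \sigma(t)=t\quad(t>t_0).
\]
For nonnegative $\alpha,\beta\in L^2(0,1)$, put
\begin{equation}\label{test}
u(t)=\int_0^t\alpha(\sigma(s))\,ds,\qquad v(t)=u(1)+\int_t^1\beta(\sigma(s))\,ds.
\end{equation}
These functions satisfy \eqref{uv}, so they define a path $\tilde q\in\Gamma_0$. Write $\hat u=u\circ\sigma$ and $\hat v=v\circ\sigma$.

\begin{lemma}\label{testlemma}
The test path $\tilde q$ satisfies
\begin{equation}\label{Atest}
\A(q^*)\le\A(\tilde q)=\int_0^1\left[\frac13(\alpha^2-\alpha\beta+\beta^2)+\frac1{\hat u}+\frac1{\hat v}+\frac1{\hat u+\hat v}\right]dt,
\end{equation}
and for every $t\in[0,1]$,
\begin{equation}\label{gaps}
\hat u(t)\ge\left|\int_{t_0}^t\alpha\right|,\qquad
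\hat v(t)\ge\int_0^1\alpha+\int_{\max(t,t_0)}^1\beta.
\end{equation}
\end{lemma}

\begin{proof}
Insert $\dot u=\alpha\circ\sigma$ and $\dot v=-\beta\circ\sigma$ in \eqref{Auv} and change variables by $\sigma$. This gives \eqref{Atest}. Next, $\hat u(t)=\int_t^{t_0}\alpha$ for $t\le t_0$ and $\hat u(t)=\int_0^t\alpha$ for $t>t_0$, which gives the first bound in \eqref{gaps}. For the second, note that $v$ is nonincreasing and $\sigma(t)\le\max(t,t_0)$. The right side of that bound is exactly $v(\max(t,t_0))$.
\end{proof}

\section{Analysis of collisions}\label{sec:coll}

In this section $q\in\Gamma$ is any path with a collision at time $t_0$. We may assume that $\A(q)<\infty$, so that all $r_{ij}$ are positive almost everywhere. In both lemmas below, the collision may be total.

\subsection{Exclusion of collisions between bodies 2 and 3}

\begin{lemma}\label{c23}
If $q_2(t_0)=q_3(t_0)$, then $\A(q)>\A(q^*)$.
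\end{lemma}

\begin{proof}
The functions
\[
(f_1,f_2,f_3,f_4)=\left(\sqrt{\tfrac32}\,x_1,\ \sqrt{\tfrac32}\,y_1,\ \frac{x_3-x_2}{\sqrt2},\ \frac{y_3-y_2}{\sqrt2}\right)
\]
are orthonormal coordinates on $\chi$. Along $q$ they vanish at the times $1,0,t_0,t_0$ respectively. Hence $|f_n(t)|\le\int_0^1|\dot f_n|$ for each $n$. The triangle inequality for the integral of the vector $(|\dot f_1|,\dots,|\dot f_4|)$ yields
\[
|q(t)|\le\int_0^1|\dot q|\qquad(0\le t\le1).
\]

Take $\alpha=\sqrt2\,|\dot q|$ and $\beta=\alpha/2$ in \eqref{test}. Then $\frac13(\alpha^2-\alpha\beta+\beta^2)=\frac14\alpha^2=K$. Since $|\dot q_3-\dot q_2|\le\alpha$ and $r_{ij}\le\sqrt2\,|q|$, the bounds \eqref{gaps} give
\[
r_{23}(t)\le\left|\int_{t_0}^t\alpha\right|\le\hat u(t),\qquad
\max\{r_{12}(t),r_{13}(t)\}\le\int_0^1\alpha\le\hat v(t).
\]
Thus $r_{23}\le\hat u$, $r_{12}\le\hat v$ and $r_{13}<\hat u+\hat v$ almost everywhere. By \eqref{Atest}, $\A(q)>\A(\tilde q)\ge\A(q^*)$.
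\end{proof}

\subsection{Collisions involving body 1}

\begin{lemma}\label{c1}
If $q_1(t_0)=q_j(t_0)$ with $j\in\{2,3\}$, then $\A(q)\ge\A(q^*)$. Equality forces $t_0=0$, $j=2$ and $q=q^*$.
\end{lemma}

\begin{proof}
Let $Z$ and $W$ be as in \eqref{KU}. Then $Z(t_0)=0$, and $|Z(1)|=|W(1)|$ because $q(1)$ is isosceles. Put $a=|\dot Z|$ and $b=|\dot W|$, and take
\[
\alpha=\max(a,b),\qquad\beta=\min(a,b)
\]
in \eqref{test}. Since $\dot Z\cdot\dot W\ge-ab$,
\[
K\ge\frac13(a^2-ab+b^2)=\frac13(\alpha^2-\alpha\beta+\beta^2).
\]
By \eqref{gaps}, the three distances satisfy
\begin{equation}\label{dist}
\begin{split}
|Z(t)|&\le\left|\int_{t_0}^ta\right|\le\hat u(t),\\
|W(t)|&\le|Z(1)|+\int_t^1b\le\int_{t_0}^1a+\int_t^1b\le\int_0^1\alpha+\int_{\max(t,t_0)}^1\beta\le\hat v(t),\\
|Z(t)+W(t)|&\le|Z(t)|+|W(t)|\le\hat u(t)+\hat v(t).
\end{split}
\end{equation}
For the third inequality in the middle line, note that $a+b=\alpha+\beta$ on the overlap $[\max(t,t_0),1]$ of the two intervals of integration. Elsewhere at most one of $a,b$ is integrated, and each is at most $\alpha$. Comparing \eqref{KU} with \eqref{Atest}, we obtain $\A(q)\ge\A(\tilde q)\ge\A(q^*)$.

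Suppose now that $\A(q)=\A(q^*)$. Then $\tilde q=q^*$ by uniqueness, and equality holds throughout \eqref{dist} for almost every $t$. By Lemma \ref{c23}, $q$ has no total collision. This rules out $t_0=1$, since $|Z(1)|=|W(1)|$. Letting $t\downarrow t_0$ in $|Z(t)|=u(t)$ gives $u(t_0)=0$. But $u$ is nondecreasing and $1/u$ is integrable, so $u>0$ on $(0,1]$. Hence $t_0=0$. Moreover $j=2$, because a collision of bodies 1 and 3 in $Q_S$ is total.

Now $\sigma$ is the identity, and by continuity equality holds in \eqref{dist} for all $t$. In particular $|Z(1)-Z(0)|=\int_0^1|\dot Z|$. So $Z$ moves along a fixed ray, and $Z=ue$ for a constant unit vector $e$. As $u>0$ on $(0,1]$, the equality $|Z+W|=|Z|+|W|$ gives $W=ve$ there, and by continuity also at $t=0$. Finally, $W(0)=q_3(0)-q_1(0)$ is nonzero and points along the positive $x$-axis. Therefore $e=(1,0)$ and $q=\tilde q=q^*$.
\end{proof}

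\begin{proof}[Proof of Theorem \ref{collision}]
Every collision is covered by Lemma \ref{c23} or Lemma \ref{c1}.
\end{proof}

Applied to $q^*$ itself, the two lemmas show that \emph{the only collision of $q^*$ is the binary collision of bodies 1 and 2 at $t=0$.}

\begin{remark}
In \cite{KOXY} the quarter of the Schubart orbit is described as the minimizer among all paths on the $x$-axis from $\{x_1=x_2\}$ to $\{x_1=0\}$, with no order imposed. After the reflection $x\mapsto-x$ if necessary, such a path belongs to $\Gamma$, and it has a collision. By Theorem \ref{collision}, that description gives the same path $q^*$ up to this reflection.
\end{remark}

\section{First variation and periodic extension}\label{sec:ext}

The maps $\rho_0$ and $\rho_1$ are commuting orthogonal involutions of $\chi$ that preserve $U$. Their fixed spaces are the linear span of $Q_S$ and the space $Q_E$, respectively. Any $q\in\Gamma$ therefore extends continuously to $\R$ by
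\begin{equation}\label{ext}
q(t)=\rho_1q(2-t)\quad(1\le t\le2),\qquad q(t+2)=\rho_0\rho_1q(t)\quad(t\in\R).
\end{equation}
The extension has period $4$ and satisfies \eqref{sym}. If $q$ solves \eqref{newton} on $(0,1)$, then the extension solves it for all noninteger $t$. If $q$ is $C^1$ up to $t=0$ and $\dot q(0)\perp Q_S$, then $\rho_0\dot q(0)=-\dot q(0)$, so the one-sided velocities match at the even integers. In the same way, $\dot q(1)\perp Q_E$ makes them match at the odd integers.

\begin{lemma}\label{BH}
If $q$ minimizes $\A$ on $\Gamma$ and has no collision, then \eqref{ext} is a collision-free solution of \eqref{newton} on $\R$.
\end{lemma}

\begin{proof}
Variations with fixed ends show that $q$ is a smooth solution of \eqref{newton} on $[0,1]$. Since $x_1(0)<x_2(0)<x_3(0)$, the path $q+\varepsilon\xi$ lies in $\Gamma$ for small $|\varepsilon|$ whenever $\xi\in H^1([0,1],\chi)$, $\xi(0)\in\operatorname{span}Q_S$ and $\xi(1)\in Q_E$. Integration by parts gives
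\[
0=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\A(q+\varepsilon\xi)=\dot q(1)\cdot\xi(1)-\dot q(0)\cdot\xi(0).
\]
Hence $\dot q(0)\perp Q_S$ and $\dot q(1)\perp Q_E$. The extension is $C^1$ and collision-free, so it solves \eqref{newton} at the integers as well.
\end{proof}

\begin{lemma}\label{Schubart}
The extension \eqref{ext} of $q^*$ is a collinear solution of \eqref{newton} for $t\notin2\mathbb Z$. Body 1 bounces elastically off body 2 at $t\in4\mathbb Z$ and off body 3 at $t\in4\mathbb Z+2$.
\end{lemma}

\begin{proof}
The gaps of $q=q^*$ satisfy $u>0$ on $(0,1]$ and $v>0$ on $[0,1]$. Variations along the $x$-axis that vanish near $t=0$ show, as above, that $q$ solves \eqref{newton} on $(0,1]$ and that $\dot q(1)$ is orthogonal to the configurations of $Q_E$ on the $x$-axis. Since $\dot q(1)$ has no $y$-components, $\dot q(1)\perp Q_E$. The extension is thus a solution for $t\notin2\mathbb Z$.

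We may also replace $v$ by $v+\varepsilon\varphi$, where $\varphi\in C^1([0,1])$ and $\varphi(1)=0$. As $x_3=(u+2v)/3$, formula \eqref{Auv} gives
\[
\int_0^1\left[\dot x_3\dot\varphi-\left(\frac1{v^2}+\frac1{(u+v)^2}\right)\varphi\right]dt=0.
\]
So $x_3\in C^2([0,1])$ and $\dot x_3(0)=0$. The extension is even in $t$. Consequently body 3 passes through $t=0$ with continuous velocity, while bodies 1 and 2 rebound with unchanged energy. This is the elastic bounce, the usual regularization of a binary collision. The relation $q(t+2)=\rho_0\rho_1q(t)$ carries it to every even integer, exchanging bodies 2 and 3 at each step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A minimizer $\mathcal P$ exists by Lemma \ref{exist}, and $\A(\mathcal P)\le\A(q^*)$ because $q^*\in\Gamma$. If $\mathcal P$ has a collision, then $\mathcal P=q^*$ by Theorem \ref{collision}, and Lemma \ref{Schubart} gives (a). Otherwise Lemma \ref{BH} gives (b).
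\end{proof}

\end{document}
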